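\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\dete}[1]{{\textstyle\det_{#1}}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
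\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}[section]

\title{\bfseries Positivity of $\alpha$-pfaffians and $\alpha$-determinants:\\ the exponent $1/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsumoto asked for which $\alpha$ the $\alpha$-pfaffian, whose values are the terms in his expansion of $\pf(J-\alpha zB)^{-1/\alpha}$, is non-negative on non-negative definite matrices. We study this question in each fixed size $2n$. For $\alpha<0$ we give the exact range. For $\alpha>0$ we prove that the largest interval of positivity starting at $0$ has length $n^{-1/3+o(1)}$. The same holds for $\alpha$-determinants of hermitian and of real symmetric matrices, for which the known lower bound was of order $n^{-1}$.

\par\noindent
\textbf{2020 Mathematics Subject Classification}: Primary 15A15, Secondary 15B48, 05E05, 60G55.
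\par\noindent
\textbf{Key Words}: $\alpha$-pfaffian, $\alpha$-determinant, Gindikin set, Wishart matrix, Schur function.
\end{abstract}

\section{Introduction}

The $\alpha$-determinant of an $n$ by $n$ matrix $A=(a_{ij})$ is
$$
\dete{\alpha}(A)=\sum_{\sigma\in\mathfrak{S}_n}\alpha^{n-\nu(\sigma)}\prod_{i=1}^n a_{i\sigma(i)},
$$
where $\nu(\sigma)$ counts the cycles of $\sigma$ (\cite{ST,V}). Matsumoto \cite{M} introduced its analogue $\pf_\alpha(B)$ for a $2n$ by $2n$ skew-symmetric matrix $B$, and proved in \cite[Theorem 2.5]{M} that for small $z$
\begin{equation}\label{expansion}
\pf(J_n-\alpha zB)^{-1/\alpha}=\sum_{k=0}^\infty\frac{z^k}{k!}\sum_{1\le s_1,\dots,s_k\le n}\pf_\alpha(B[s_1,\dots,s_k]).
\end{equation}
Here $J_n$ is block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and $B[s_1,\dots,s_k]$ is formed from the $2$ by $2$ blocks $B(s_i,s_j)$. The terms of \eqref{expansion} define a point process when they are non-negative. Let $\SH_{2n}^{\ge0}$ consist of the skew-symmetric $B$ for which $-J_nB$ is hermitian and non-negative definite. Problem 5.1 of \cite{M} asks for the set
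$$
\cD_n^{\pf}=\{\alpha\in\bR;\ \pf_\alpha(B)\ge0\text{ for all }B\in\SH_{2n}^{\ge0}\},
$$
and it is shown there that $-1,0\in\cD_n^{\pf}$. Define $\cD_n^{\bC}$ and $\cD_n^{\bR}$ in the same way, using $\dete{\alpha}$ on non-negative definite hermitian and real symmetric matrices of size $n$.

Shirai and Takahashi \cite{ST,Sh} conjectured that $[0,1]\subset\cD_n^{\bC}$ and $[0,2]\subset\cD_n^{\bR}$ for all $n$. Br\"and\'en \cite{B} disproved this. Using the work of Scott and Sokal \cite{SS} on Gindikin's theorem, he determined $\bigcap_n\cD_n^{\bC}$ and $\bigcap_n\cD_n^{\bR}$. His argument gives no bound for the size of a counterexample. For fixed $n$, Shirai \cite{Sh} proved $[0,\frac1{n-1}]\subset\cD_n^{\bC}$ and $[0,\frac2{n-1}]\subset\cD_n^{\bR}$. Frenkel \cite{F} refined these results and proved $[0,1]\subset\cD_5^{\bC}$. We know of no better bound for large $n$.

Our first aim is to show that positivity persists far beyond $\alpha\asymp n^{-1}$. Throughout, $C$, $c$ and $n_0$ denote positive absolute constants.

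\begin{thm}\label{THM-pos}
If $n\ge n_0$ and $0\le\alpha\le n^{-1/3}(\log n)^{-3/2}$, then $\alpha\in\cD_n^{\bC}$.
\end{thm}

The second aim is to show that the exponent $1/3$ is best possible.

\begin{thm}\label{THM-neg}
Let $\beta=1/\alpha>0$ and $0<\vartheta\le1$, and suppose that
$$
n\ge C(\beta+1)^2\bigl(\beta+1+\log(1/\vartheta)\bigr).
$$
\begin{enumerate}
\item[(1)] If $\dist(\beta,\frac12\bZ)\ge\vartheta$, then $\alpha\notin\cD_n^{\bR}$.
\item[(2)] If $\dist(\beta,\bZ)\ge\vartheta$, then $\alpha\notin\cD_n^{\bC}$.
\item[(3)] If $\dist(\beta,\bZ)\ge\vartheta$, or if $\beta$ is an odd integer, then $\alpha\notin\cD_n^{\pf}$.
\end{enumerate}
\end{thm}

The third aim is to apply these theorems to Matsumoto's problem.

\begin{thm}\label{THM-main}
\begin{enumerate}
\item[(1)] A number $\alpha<0$ lies in $\cD_n^{\pf}$ if and only if $-1/\alpha$ is an integer or $-1/\alpha\ge n-1$.
\item[(2)] Let $\alpha_n=\sup\{t;\ [0,t]\subset\cD_n^{\pf}\}$. For $n\ge n_0$ we have
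$$
\tfrac12\,n^{-1/3}(\log n)^{-3/2}\le\alpha_n\le Cn^{-1/3}.
$$
The same bounds hold for $\cD_n^{\bC}$ and $\cD_n^{\bR}$.
\item[(3)] $\bigcap_n\cD_n^{\pf}=\{0\}\cup\{-1/k,\ 1/(2k);\ k=1,2,\dots\}$.
\end{enumerate}
\end{thm}

Thus for small $\alpha>0$ and all $B\in\SH^{\ge0}_{2n}$ the terms of \eqref{expansion} are non-negative up to order $k=\alpha^{-3+o(1)}$, and in general no further. The main new assertion is (2). We do not remove the logarithmic factor in it, and the constant $n_0$ given by our proof is large. Part (1) adapts an argument of \cite{F}, and (3) could also be deduced from \cite{SS} by the method of \cite{B}.

Section \ref{SecBasic} deduces Theorem \ref{THM-main} from the other two theorems, and Section \ref{SecNeg} proves Theorem \ref{THM-neg}. Section \ref{SecGauss} proves that a certain oscillatory Gaussian integral is positive. Section \ref{SecPos} reduces Theorem \ref{THM-pos} to that integral.

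\section{$\alpha$-Pfaffians and $\alpha$-determinants}\label{SecBasic}

\subsection{Basic facts}

If $A=(v_i^*v_j)$ is the Gram matrix of $v_1,\dots,v_n\in\bC^d$, Vere-Jones' expansion \cite{V} gives
\begin{equation}\label{gen}
\beta^n\dete{1/\beta}(A)=\partial_{z_1}\cdots\partial_{z_n}\det\Bigl(I-\sum_iz_iv_iv_i^*\Bigr)^{-\beta}\Big|_{z=0}.
\end{equation}
By \cite[Propositions 2.8 and 5.2]{M}, each non-negative definite hermitian $A$ has an associated $\omega(A)\in\SH_{2n}^{\ge0}$ with $\pf_\alpha(\omega(A))=\dete{\alpha}(A)$. In terms of $\hat B=-J_nB$, \cite[Proposition 2.10]{M} reads
\begin{equation}\label{transversal}
\pf_\alpha(B)=2^{-n}\sum_I\dete{2\alpha}(\hat B_I),
\end{equation}
where $I$ runs over the sets containing one element from each pair $\{2i-1,2i\}$, and $\hat B_I$ is the principal submatrix. The reader may take \eqref{transversal} as the definition of $\pf_\alpha$. It follows that
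\begin{equation}\label{incl}
\tfrac12\cD_n^{\bC}\subset\cD_n^{\pf}\subset\cD_n^{\bC}\subset\cD_n^{\bR}.
\end{equation}
Taking direct sums with $I_1$ or $J_1$ shows that each of these sets decreases with $n$.

Let $v_1,\dots,v_n\in\bH^d$ be quaternion vectors, and let $\hat B$ be the $2n$ by $2n$ complex form of their Gram matrix. Then $B=J_n\hat B$ lies in $\SH_{2n}^{\ge0}$. The determinant of the complex form of a quaternion hermitian matrix is the square of its Moore determinant $\Det$. Hence \eqref{gen} and \eqref{transversal} give
\begin{equation}\label{genH}
\beta^n\pf_{1/\beta}(B)=\partial_{z_1}\cdots\partial_{z_n}\Det\Bigl(I-\sum_iz_iv_iv_i^*\Bigr)^{-\beta}\Big|_{z=0}.
\end{equation}

\subsection{Proof of Theorem \ref{THM-main}}

(1) Put $t=-1/\alpha$. By \cite[(2.5) and Corollary 2.7]{M} or \eqref{transversal}, $t^n\pf_{-1/t}(B)$ is a sum over permutations in which each cycle carries a factor $t$, and $\pf_{-1}=\pf$. Colouring the cycles with $t$ colours, as in \cite{F}, we get
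$$
t^n\pf_{-1/t}(B)=\sum_{j=1}^n\binom tj\sum_{(I_1,\dots,I_j)}\prod_{l=1}^j\pf(B[I_l]),
$$
where $(I_1,\dots,I_j)$ runs over the ordered partitions of $\{1,\dots,n\}$ into non-empty sets. This holds for positive integers $t$, and hence for all $t$. The pfaffians are non-negative by \cite[Proposition 5.1]{M}. The binomial coefficients are non-negative if $t$ is an integer or $t\ge n-1$. Otherwise put $j=\lfloor t\rfloor+2\le n$. The $j$ by $j$ matrix of ones has $\alpha$-determinant $\prod_{l<j}(1-l/t)<0$.

(2) The lower bound follows from Theorem \ref{THM-pos} and \eqref{incl}. For the upper bound use Theorem \ref{THM-neg}(1) with $\beta=\lfloor cn^{1/3}\rfloor+\frac14$, together with \eqref{incl}.

(3) For a positive integer $\beta=k$, \eqref{gen} equals $\E\prod_i|x^*v_i|^2$, where $x$ is a $d$ by $k$ standard complex Gaussian matrix. So $1/k\in\cD_n^{\bC}$, and $1/(2k)\in\cD_n^{\pf}$. The rest follows from (1) and Theorem \ref{THM-neg}(3). \qed

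\section{Matrices with negative $\alpha$-pfaffian}\label{SecNeg}

Let $\bF$ be $\bR$, $\bC$ or $\bH$, and let $\delta=\dim_{\bR}\bF$. For $v_1,\dots,v_n\in\bF^d$ denote the right hand side of \eqref{gen} or \eqref{genH} by $\Pi(\beta)$. Put
$$
a=\beta-\delta(d-1)/2.
$$
We shall choose $d\ge2$ so that $-\delta/2<a<0$.

\subsection{An integral over eigenvalues}

Let $f(x_1,\dots,x_d)$ be the average of $\prod_iv_i^*Wv_i$ over the hermitian matrices $W$ over $\bF$ with eigenvalues $x_1,\dots,x_d$. It is symmetric and homogeneous of degree $n$. With $t=x_1+\dots+x_d$, put
$$
F(x_1,\dots,x_d)=f(x_1,\dots,x_d)\,t^{1-n-\beta d}(1+t)^{-2}.
$$
For $\re a>0$, the function $\Det(X)^{-\beta}$ is the Laplace transform of a constant multiple of $\Det(W)^{a-1}/\prod_{j=0}^{d-1}\Gamma(a+j\delta/2)$ on the positive definite cone \cite[Chapter VII]{FK}. We differentiate this formula and pass to eigenvalues. By homogeneity we may replace the radial weight $e^{-t}$ by the one in $F$. The result is
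\begin{equation}\label{eig}
\Pi(\beta)=c(\beta)\int_{0<x_2<\dots<x_d}\rho(x')\left(\frac1{\Gamma(a)}\int_0^{x_2}x^{a-1}G(x)\,dx\right)dx',
\end{equation}
where $x'=(x_2,\dots,x_d)$ and
$$
\rho(x')=\prod_{j\ge2}x_j^{a-1}\prod_{2\le i<j}(x_j-x_i)^\delta,\qquad G(x)=F(x,x')\prod_{j\ge2}(x_j-x)^\delta .
$$
The factor $c(\beta)$ is a positive multiple of $\Gamma(n+\beta d)/\prod_{j=1}^{d-1}\Gamma(a+j\delta/2)$.

The expression in large parentheses is continued analytically in $a$ by subtracting Taylor terms of $G$ at $0$. On $\sum_{j\ge2}x_j=1$ it is $O(x_2^{\re a}\prod_{j\ge2}x_j^\delta)$, and the radial integral has the weight $(1+t)^{-2}$. So the outer integral converges, and \eqref{eig} holds, for $\re a>-\delta/2$. For real $a$ in this range $c(\beta)>0$.

\subsection{Choice of the vectors}

Identify $\bF^d$ with $\bR^D$, where $D=\delta d$. There is a list of $N_0\in(D^2,4D^2]$ vectors in $\{\pm1\}^D$ whose coordinates are $4$-wise independent and uniform \cite{ABI}. Namely, take $D<2^l\le2D$ and distinct non-zero $y_1,\dots,y_D\in\mathrm{GF}(2^l)$, and use the vectors $((-1)^{\mathrm{Tr}(yy_j+y'y_j^3)})_j$ for $y,y'\in\mathrm{GF}(2^l)$. Divide them by $\sqrt D$. Add $\kappa=\lceil N_0/D^2\rceil$ copies of each coordinate vector of $\bR^D$. The resulting list has at most $6D^2$ members. Let $v_1,\dots,v_n$ consist of $r$ copies of it.

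\begin{lem}\label{Lem-force}
Assume $0<\beta\le2d$ and $n\ge150d^3$. Let $x'\in[0,\infty)^{d-1}$ have sum $t'>0$, and put $\tau=t'/(12d)$. Then
\begin{equation}\label{force}
\partial_x\log F(x,x')\ge\frac{n}{16d(x+t')}\qquad(0\le x\le3\tau).
\end{equation}
Moreover, with $L=C^{-d}\exp(n/(400d^2))$,
\begin{equation}\label{insert}
\int_{2\tau}^{3\tau}F(y,x')\prod_{j\ge2}|x_j-y|^\delta\,dy\ge L\,\tau F(\tau,x')\prod_{j\ge2}(x_j+\tau)^\delta .
\end{equation}
\end{lem}

\begin{proof}
Let $W$ be positive definite with trace $t$, and let $\xi$ be a unit eigenvector with eigenvalue $x\le t/(4d)$. Put $p_i=|\xi^*v_i|^2$ and $w=\kappa/N_0\in[D^{-2},2D^{-2}]$. Regard $X=\xi\xi^*$ and $W$ as real symmetric matrices of size $D$. The real traces of $X$, $W$ and $XW$ are $\delta$, $\delta t$ and $\delta x$. By $4$-wise independence,
\begin{align*}
\frac1{rN_0}\sum_ip_i&=\frac{1+wD}d,\\
\frac1{rN_0}\sum_ip_i\,v_i^*Wv_i&=\frac{\delta^2t+2\delta x}{D^2}-\Bigl(\frac2{D^2}-w\Bigr)\sum_jX_{jj}W_{jj}\le\frac{t+2x/\delta}{d^2}.
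\end{align*}
Since $n=rN_0(1+wD)$, the Cauchy--Schwarz inequality gives
$$
\partial_x\log\prod_iv_i^*Wv_i=\sum_i\frac{p_i}{v_i^*Wv_i}\ge\frac{n(1+wD)}{t+2x/\delta}\ge\frac nt\Bigl(1+\frac1{3D}\Bigr).
$$
This bound passes to the average $f$, and by continuity to singular $W$. The other factors of $F$ have logarithmic derivative at least $-(n+\beta d+1)/t$. This proves \eqref{force}.

By \eqref{force}, $F(y,x')\ge e^{n/(400d^2)}F(\tau,x')$ for $y\in[2\tau,3\tau]$. The mean of $\log|x_j-y|$ over this interval is at least $\log(x_j+\tau)-C$. Jensen's inequality now gives \eqref{insert}.
\end{proof}

\subsection{Proof of Theorem \ref{THM-neg}}

\emph{The case $\delta\in\{1,2\}$ and $\dist(\beta,\frac\delta2\bZ)\ge\vartheta$.} Take $d=\lfloor2\beta/\delta\rfloor+2$. Then $|a|\ge\vartheta$, $a+\delta/2\ge\vartheta$ and $\Gamma(a)<0$. Put $u=\min(x_2,\tau)$. The continued inner integral in \eqref{eig} is
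$$
\int_u^{x_2}x^{a-1}G(x)\,dx+\frac{G(0)u^a}a+\int_0^u x^{a-1}(G(x)-G(0))\,dx .
$$
As $F$ increases on $[0,\tau]$, we have $G(x)\ge G(0)(1-\delta dx/u)$ on $[0,u]$. So the last two terms together are at least $-3dG(0)u^a/\vartheta$. Let $\mathsf m$ be the finite measure with density $\rho(x')x^{a-1}G(x)(x/t)^{\delta/2}$ on $0<x<x_2<\dots<x_d$, and let $V>0$ be its mass. Put
$$
Q=\int\rho(x')\,u^aF(\tau,x')\prod_{j\ge2}x_j^\delta\,dx'.
$$
The region $x<u$ has $\mathsf m$-measure at most $Q/\vartheta$. Since $x/t\le1$, we get
$$
\Gamma(a)\Pi(\beta)/c(\beta)\ge V-4dQ/\vartheta .
$$

To bound $Q$, adjoin to $x'$ a point $y\in[2\tau,3\tau]$ and sort the coordinates. Each point of the chamber arises at most $d$ times. By \eqref{insert},
$$
dV\ge\frac L{135d}\int\rho(x')\,\tau^a(u/\tau)^{\delta/2}F(\tau,x')\prod_{j\ge2}(x_j+\tau)^\delta\,dx'\ge\frac{LQ}{135d}.
$$
The last step uses $x_2/(x_2+\tau)\le u/\tau\le1$ and $a+\delta\ge\delta/2$. Hence $\Pi(\beta)<0$ when $L>540d^3/\vartheta$, which holds for $n\ge Cd^2(d+\log(1/\vartheta))$. Take the least such $r$ and use the monotonicity of the sets $\cD_n$. This proves (1), (2), and by \eqref{incl} the first case of (3).

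\emph{The case $\delta=4$ and $\beta$ odd.} Take $d=(\beta+3)/2$, so that $a=-1$. The large parenthesis in \eqref{eig} equals $-G'(0)$. By \eqref{force},
$$
G'(0)\ge\frac{G(0)}{t'}\Bigl(\frac n{16d}-4d\,\frac{t'}{x_2}\Bigr).
$$
It suffices to show that $t'/x_2$ has mean at most $12d+2$ under the finite measure with density
$$
\rho(x')G(0)/t'=\prod_{j\ge2}x_j^2\prod_{2\le i<j}(x_j-x_i)^4\,F(0,x')/t' .
$$
This is clear for $d=2$. For $d\ge3$ apply Lemma \ref{Lem-force} to the variable $x_2$, the others being $(0,x_3,\dots,x_d)$, so that now $\tau=(x_3+\dots+x_d)/(12d)$. Where $x_2>\tau$ we have $t'/x_2\le12d+1$. Fix $x_3,\dots,x_d$ and omit the factors that depend only on them. Then the region $x_2\le\tau$ contributes at most $\tau^2F(0,\tau,x_3,\dots,x_d)\prod_{j\ge3}(x_j+\tau)^4$ to the integral of $t'/x_2$. By \eqref{insert}, the points with $x_2\in[2\tau,3\tau]$ have, after sorting, at least $L/(135d)$ times this mass. So the region $x_2\le\tau$ contributes at most $135d^2/L\le1$ to the mean when $n\ge Cd^3$. Therefore $\Pi(\beta)<0$. \qed

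\section{Positivity of a Gaussian integral}\label{SecGauss}

Let $P_i=v_iv_i^*\ne0$ $(1\le i\le n)$ be matrices on $\bC^d$, and write $P(z)=\sum_iz_iP_i$. Let $g$ be a standard Gaussian vector in $\bR^n$. Inequalities between matrices refer to the usual order on hermitian matrices, and $\re X=(X+X^*)/2$. On $\re X>0$ we use the branch of $\log\det X$ that is real for $X>0$. There $|\det X|\ge\det\re X$, and $(\re X)^{1/2}X^{-1}(\re X)^{1/2}$ is a contraction.

\begin{thm}\label{THM-Gauss}
There is an absolute constant $c_0>0$ such that the following holds for all sufficiently large $\beta$. Put $m_i=1+\beta\tr P_i$ and $S=c_0\beta^3/(\log\beta)^2$. If $|m|^2\le S$, then
$$
Z:=\E\bigl[e^{-\ii\beta\tr P(g)}\det(I-\ii P(g))^{-\beta}\bigr]\ge e^{-n-\beta^2}.
$$
\end{thm}

The number $Z$ is real by the symmetry $g\mapsto-g$. We write $\beta=k+\varepsilon$ with $k=\lfloor\beta\rfloor$. The integer part will be represented by a Wishart matrix. The fractional part then gives a factor which is positive on a convex set $\cT$, and we show that this set carries almost all the weight.

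We may assume that the $v_i$ span $\bC^d$, so $d\le n\le S$. Put
\begin{gather*}
q=\lceil3\log\beta\rceil,\qquad\eta=10^6q^2/\beta,\qquad\Theta=\eta P(m)>0,\\
N(z)=I+\Theta+P(z-m),\qquad Y(z)=\Theta^{1/2}N(z)^{-1}\Theta^{1/2}.
\end{gather*}
Choose $c_0$ so that $\eta S\le10^{-6}\beta^2$. Then $\tr\Theta\le\eta S/\beta\le10^{-6}\beta$. Let $x$ be a $d$ by $k$ standard complex Gaussian matrix, and put
$$
W=xx^*,\qquad X=\Theta^{1/2}W\Theta^{1/2},\qquad a_i=\tr P_iW,\qquad b_i=1+a_i .
$$
All $o(1)$ terms are uniform as $\beta\to\infty$.

\subsection{A non-vanishing lemma}

The next lemma is a rigorous instance of the complex Langevin method of Parisi \cite{P} and Klauder \cite{K}.

\begin{lem}\label{Lem-Langevin}
Let $r\in(0,\infty)^n$. Let $u$ be holomorphic on $\Omega=\{\zeta;\ |\im\zeta_i|<8r_i\text{ for all }i\}$, with $|\partial_iu|\le r_i$ there. Then there is a random vector $\xi$, defined jointly with $g$, such that $|\xi_i|\le r_i$ and
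\begin{equation}\label{Langevin}
\E[e^{u(g)}\phi(g)]=\E[e^{u(g)}]\;\E[\phi(g+\xi)]
\end{equation}
for every holomorphic $\phi$ on $\Omega$ of at most exponential growth. Moreover
$|\E e^{u(g)}|\ge2^{-n}e^{-3|r|^2/2}|e^{u(0)}|$.
\end{lem}

\begin{proof}
Write $u=u'+\ii u''$, where $u'$ and $u''$ are holomorphic and real on $\bR^n$. For $|t|<2$ the function $u_t=u'+tu''$ satisfies $|\partial_iu_t|\le3r_i$. Let $(O_s)_{s\in\bR}$ be the stationary solution of $dO=-O\,ds+\sqrt2\,d\mathsf B$, with $\mathsf B$ a Brownian motion, and let $g=O_0$. Consider the equation
$$
\xi(s)=\int_0^\infty e^{-s'}\,\nabla u_t\bigl(O_{s-s'}+\xi(s-s')\bigr)\,ds'
$$
for continuous paths with $|\xi_i(s)|\le3r_i$. By Cauchy's estimate the right hand side is a contraction, with constant $3/5$, for the norm $\sup_{s,i}|\xi_i(s)|/r_i$. Iteration from $0$ gives a solution which is adapted, stationary and holomorphic in $t$.

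For real $t$, the process $O+\xi$ is a stationary solution of the real Langevin equation with drift $\nabla u_t(y)-y$. Its unique invariant law is proportional to $e^{u_t(y)-|y|^2/2}dy$. Thus \eqref{Langevin} holds for $u_t$ and $\xi(0)$ when $t$ is real. Both sides are holomorphic in $t$, so it holds at $t=\ii$, where the equation gives $|\xi_i|\le r_i$.

Finally take $\phi=e^{-u}$, and use $|u(g+\xi)-u(0)|\le\sum_ir_i(|g_i|+r_i)$ and $\E e^{r_i|g_i|}\le2e^{r_i^2/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{THM-Gauss}: 1st step}

Here we absorb the singularity of $\det^{-\varepsilon}$ into a positive weight. For a partition $\lambda$, let $H_\lambda$ be the product of its hook lengths, and let $(t)_\lambda=\prod_{\square\in\lambda}(t+c(\square))$, where $c(\square)$ is the content. Put $s_\lambda(1^t)=(t)_\lambda/H_\lambda$. Let $\pi_\lambda$ be the polynomial representation of $GL_d$ with character $s_\lambda$; see \cite[Chapter I]{Mac}. Define
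$$
c_\lambda=\prod_{\square\in\lambda}\Bigl(1+\frac\varepsilon{\max(k+c(\square),\,k/2)}\Bigr),\qquad
w(W)=e^{-\tr X}\sum_\lambda\frac{c_\lambda s_\lambda(X)}{H_\lambda}.
$$
We write $\|\cdot\|_1$ for the trace norm.

\begin{lem}\label{Lem-Schur}
We have $1\le w\le e^{2\tr X/k}$, and the gradient $D$ of $\log w$ with respect to $W$ satisfies $0\le D\le2\Theta/k$. There is a function $R(W,Y)$, holomorphic in $Y$ on $\|Y\|_1<\beta/50$, such that
\begin{enumerate}
\item[(1)] $|R|\le2w$, and $|R-w|\le w/4$ if $\tr X\le\beta^2/200$;
\item[(2)] for $g\in\bR^n$ and $z=m-\ii g$,
$$
\det(I-\ii P(g))^{-\beta}=\det N(z)^{-\varepsilon}\;\E_x\bigl[e^{\ii\tr P(g)W}R(W,Y(z))\bigr].
$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $C_j$ act on $(\bC^d)^{\otimes j}$ as the scalar $c_\lambda$ on the $\lambda$-isotypic component. By Schur--Weyl duality, $e^{\tr X}w=\sum_j\tr(C_jX^{\otimes j})/j!$. The branching rule gives $C_j\otimes I\le C_{j+1}\le(1+2/k)\,C_j\otimes I$. The bound for $D$ follows by differentiation, and it implies the bounds for $w$.

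Write each $\lambda$ as $\mu+\kappa$, where $\kappa$ consists of the columns longer than $\beta/2$ and $\mu$ of the other columns. Then $c_\mu=(\beta)_\mu/(k)_\mu$. Let $\Pi_\lambda$ be the orthogonal projection of $\pi_\mu\otimes\pi_\kappa$ onto its component $\pi_\lambda$. Put
$$
R(W,Y)=e^{-\tr X}\sum_\lambda\frac{s_\lambda(1^\beta)}{(k)_\mu}\tr\bigl(\Pi_\lambda\,(\pi_\mu(X)\otimes\pi_\kappa(Y))\bigr).
$$
Denote by $w_0\le w$ the sum of the terms with $\kappa=\emptyset$. It is the part of $w$ with $\ell(\lambda)\le\beta/2$.

Adding a first column of length $l\ge\ell(\lambda)$, $l>\beta/2$, multiplies $s_\lambda(1^\beta)$ by
$$
\prod_{i=1}^l\frac{\beta+\lambda_i-i+1}{l+\lambda_i-i+1}.
$$
As $|\beta-l|\le l$, this has modulus at most $\binom{2l}l\le4^l$. Hence $|s_\lambda(1^\beta)|\le4^{|\kappa|}s_\mu(1^\beta)$. The trace in $R$ has modulus at most $s_\mu(X)\|\pi_\kappa(Y)\|_1$. By Pieri's rule, $\|\pi_\kappa(Y)\|_1$ is at most the product of $\|Y\|_1^l/l!$ over the column lengths $l$ of $\kappa$. So the series converges absolutely, and
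$$
|R-w_0|\le w_0\sum_{j\ge1}\Bigl(\sum_{l>\beta/2}\frac{(4\|Y\|_1)^l}{l!}\Bigr)^j=o(1)\,w_0 .
$$
Adding a first column of length $l$ also multiplies $c_\lambda$ by at most $2^l$, $H_\lambda$ by at least $l!$, and $s_\lambda(X)$ by at most $(\tr X)^l/l!$. Thus $w-w_0\le w\sum_{l>\beta/2}(2\tr X)^l/l!^2$, which is $o(1)w$ when $\tr X\le\beta^2/200$. This proves (1).

For (2), write $N=N(z)$ and $Y=Y(z)$. Then $\|Y\|<1$ and $\|Y\|_1\le\tr\Theta$. Wick's formula, together with the fact that $\sum_\sigma k^{\nu(\sigma)}\sigma$ acts as $(k)_\mu$ on the $\mu$-component, gives
$$
\E_x[e^{-\tr(N-I)W}\pi_\mu(X)]=\det N^{-k}\,(k)_\mu\,\pi_\mu(Y).
$$
We may integrate $R$ term by term, because $\|\Theta\|<k/2$ makes $w$ integrable. By Cauchy's identity the expectation in (2) equals
$$
\det N^{-k}\sum_\lambda s_\lambda(1^\beta)s_\lambda(Y)=\det N^{-k}\det(I-Y)^{-\beta}=\det N^{\varepsilon}\det(N-\Theta)^{-\beta}.\qedhere
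$$
\end{proof}

Insert (2) into the definition of $Z$ and shift the contour in $g$. We obtain $Z=\E_x\Phi$, where
\begin{equation}\label{Phi}
\Phi=e^{(|b-\gamma|^2-|b-m|^2)/2}\;\E_g\bigl[e^{\ii g\cdot(b-\gamma)}\det N(\gamma-\ii g)^{-\varepsilon}R(W,Y(\gamma-\ii g))\bigr].
\end{equation}
Here $\gamma$ is any point of the convex set $\{\gamma\in\bR^n;\ N(\gamma)>0,\ \tr Y(\gamma)<\beta/50\}$, because $\|Y(\gamma-\ii g)\|_1\le\tr Y(\gamma)$. In particular $\gamma$ may depend on $x$. In the same way, the real function
\begin{equation}\label{defh}
h(b)=e^{|b-\gamma|^2/2}\;\E_g\bigl[e^{\ii g\cdot(b-\gamma)}\det N(\gamma-\ii g)^{-\varepsilon}\bigr]\qquad(b\in\bR^n)
\end{equation}
does not depend on the choice of $\gamma$ with $N(\gamma)>0$.

\subsection{Proof of Theorem \ref{THM-Gauss}: 2nd step}

Next we construct a majorant of $|\Phi|$. Put $s_i(\gamma)=\tr P_iN(\gamma)^{-1}$ and
$$
\cT=\{\gamma\in\bR^n;\ N(\gamma)\ge\Theta/4,\ \ s_i(\gamma)\le20\gamma_i/\beta\text{ for all }i,\ \ \tr Y(\gamma)\le\beta/200\}.
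$$
This set is closed and convex, contains $m$, and is stable under increasing any coordinate. It lies in the open set $\cU$ defined by $N>\Theta/8$, $s_i<40\gamma_i/\beta$ and $\tr Y<\beta/100$. Since $P(\gamma)\le N(\gamma)+\Theta/\eta$, we have
\begin{equation}\label{order}
P(\gamma)\le5N/\eta\ \text{ on }\cT,\qquad P(s)\le\frac{40}\beta\cdot\frac9\eta N\le\frac N{200}\ \text{ on }\cU .
\end{equation}

Fix $\gamma\in\cU$ and write $s=s(\gamma)$. For $t>0$ let $\Omega_t=\{z\in\bC^n;\ |\re z_i-\gamma_i|\le ts_i\text{ for all }i\}$. On $\Omega_{100}$ we have $\re N(z)\ge N(\gamma)/2$ by \eqref{order}. Hence $|\tr P_iN(z)^{-1}|\le2s_i$ and $\|Y(z)\|_1<\beta/50$ there. For $z\in\Omega_{84}$, Lemma \ref{Lem-Langevin} therefore applies to $u(\zeta)=-\varepsilon\log\det N(z-\ii\zeta)$ with $r=2s$. It shows that the holomorphic extension $h(z)=\E e^{u(g)}$ has no zero in $\Omega_{84}$ and, on taking $\phi=\partial_iu$, that $|\partial_i\log h|\le2s_i$. At real points of $\Omega_{84}$ we have $h>0$, as we see by decreasing $\varepsilon$ continuously to $0$. On $\Omega_4$, Cauchy's estimate gives $\sum_j|\partial_i\partial_j\log h|\,s_j\le s_i/40$. By Schur's test the Hessian of $\log h$ has norm at most $1/2$ at real points of $\Omega_4$.

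Consequently $y\mapsto\gamma+\nabla\log h(y)$ has a unique fixed point $b^*(\gamma)$ in $\Omega_4\cap\bR^n$, and this point lies in the box $\Omega_2\cap\bR^n$. It maximizes $\log h(y)-|y-\gamma|^2/2$ on the box. Let $\Lambda(\gamma)$ be the maximum. By the implicit function theorem, $\Lambda$ is smooth on $\cU$ and
\begin{equation}\label{convex}
\nabla\bigl(\Lambda+|\gamma|^2/2\bigr)=b^*,\qquad \frac{\partial b^*}{\partial\gamma}=\bigl(I-\mathrm{Hess}\log h(b^*)\bigr)^{-1}\ge I/2 .
\end{equation}

Now let $b\in\bR^n$, and let $\gamma'$ be the point of the box nearest to $b$. Let $\phi$ be bounded and holomorphic in the interior of $\Omega_{100}$. By \eqref{Langevin},
\begin{equation}\label{global}
\begin{split}
&e^{|b-\gamma'|^2/2}\bigl|\E_g[e^{\ii g\cdot(b-\gamma')}\det N(\gamma'-\ii g)^{-\varepsilon}\phi(\gamma'-\ii g)]\bigr|\\
&\quad\le h(\gamma')\exp\Bigl(\tfrac12|b-\gamma'|^2+\sum_i2s_i|b_i-\gamma_i'|\Bigr)\sup|\phi|\\
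&\quad= h(\gamma')\,e^{(|b-\gamma|^2-|\gamma'-\gamma|^2)/2}\sup|\phi|\ \le\ e^{\Lambda(\gamma)+|b-\gamma|^2/2}\sup|\phi| .
\end{split}
\end{equation}
We optimize this bound by putting
$$
\log\cE(b)=-\tfrac12|b-m|^2+\min_{\gamma\in\cT}\bigl(\Lambda(\gamma)+\tfrac12|b-\gamma|^2\bigr).
$$
By \eqref{convex} the minimizer $\gamma(b)$ is unique and $2$-Lipschitz in $b$, and $\nabla\log\cE(b)=m-\gamma(b)$. Since coordinates may be increased within $\cT$, the minimizer satisfies $b_i\le b_i^*(\gamma)\le\gamma_i+2s_i\le2\gamma_i$. From now on $b=b(x)$ and $\gamma=\gamma(b)$, and $N$, $Y$, $s$ are evaluated at this $\gamma$. Thus
\begin{equation}\label{aP}
\gamma_i\ge1/2,\qquad a_i\le2\gamma_i,\qquad P(a)\le10N/\eta .
\end{equation}
If $\gamma$ is interior to $\cT$, then $b=b^*(\gamma)$, and so $\cE(b)=e^{-|b-m|^2/2}h(b)$. Use \eqref{Phi} at $\gamma'$, and apply \eqref{global} with $\phi=R$ and with $\phi=R-w$. By Lemma \ref{Lem-Schur}(1),
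\begin{equation}\label{goodbad}
\begin{cases}|\Phi|\le2w\cE&\text{always},\\ \re\Phi\ge\frac34w\cE&\text{if $\gamma$ is interior to $\cT$ and $\tr X\le\beta^2/200$.}\end{cases}
\end{equation}

Put $Z^*=\E_x[w\cE]$, and let $\av{\cdot}$ denote the expectation for the probability measure with density $w\cE/Z^*$ with respect to the law of $x$. Let $\chi=|b|^2$ if $|b|>10\sqrt S$, and $\chi=0$ otherwise.

\begin{lem}\label{Lem-tail}
We have $\log Z^*\ge-n-3S/\beta$ and $\av{\chi}\le e^{-S}$. Where $\chi=0$, we have $\tr X\le10\eta S\le\beta^2/200$ and $\tr Y<\beta/200$.
\end{lem}

\begin{proof}
Put $b^0=b^*(m)$. Then $\gamma(b^0)=m$ and $|b_i^0-m_i|\le2\tr P_i\le2m_i/\beta$. The gradient of $\log\cE$ is $2$-Lipschitz and vanishes at $b^0$, so $\log\cE(b)\ge\Lambda(m)-|b-b^0|^2$. By Lemma \ref{Lem-Langevin},
$$
\Lambda(m)\ge\log h(m)\ge-\tr\Theta-n-6S/\beta^2 .
$$
As $a_i/\tr P_i$ has mean and variance $k$, we have $\E_x|b-b^0|^2\le(k+9)S/\beta^2$. Jensen's inequality and $w\ge1$ give the bound for $Z^*$. In particular $Z^*\ge e^{-2S}$.

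The point $m+b$ lies in $\cT$. Since $N(m+b)\ge I$, \eqref{defh} gives $\Lambda(m+b)\le0$. Hence $\log\cE\le-|b|^2/2+|m||b|$. Also $\tr X=\eta\,m\cdot a\le\eta|m||b|$. So $w\cE\le\exp(-|b|^2/2+2\sqrt S|b|)$, which gives $\av{\chi}\le e^{-S}$.

If $\chi=0$, then $\tr X\le10\eta S$ and $|\gamma|\le|m|+2|b-b^0|\le25\sqrt S$. Thus $\tr Y=\eta\,m\cdot s\le500\eta S/\beta<\beta/200$.
\end{proof}

\subsection{Proof of Theorem \ref{THM-Gauss}: final step}

It remains to show that the first two constraints defining $\cT$ are rarely active. For a vector $f\in\bC^d$ put $|f|_N^2=f^*Nf$. For a smooth function $G$ of $\gamma$, with scalar or vector values, put
$$
\Gamma(G)=\frac{80}\eta\sum_{j=1}^n\Bigl|\frac{\partial G}{\partial\gamma_j}\Bigr|^2+\frac{8\tr X}{k^2}|G|^2,
$$
where $|\cdot|$ means $|\cdot|_N$ in the vector case.

\begin{lem}\label{Lem-Hardy}
Let $f$ and $\varphi$ be smooth functions of $\gamma$, with values in $\bC^d$ and in $\bR$, which are bounded together with their first derivatives on $\cT\cap[\frac12,\infty)^n$. Then for each $i$,
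\begin{multline}\label{Hardy}
\bigl\langle k\,f^*\Theta f+2k\varphi\re(v_i^*f)-a_i\varphi^2\bigr\rangle\\
\le\bigl\langle(k+20/\eta)|f|_N^2+\Gamma(f)+2a_i^{1/2}|f|_N\,\Gamma(\varphi)^{1/2}\bigr\rangle .
\end{multline}
\end{lem}

\begin{proof}
Put $U=\tr W-\log\cE(b)$, so that $\av{\cdot}$ has density proportional to $we^{-U}$ on $\bC^{d\times k}$. Let $x_c$ be the $c$-th column of $x$, and let $\partial_{jc}=\partial/\partial x_{jc}$. For $u=\sqrt w f$ put
$$
\mathsf d_cu=\sum_j(u_j\partial_{jc}U-\partial_{jc}u_j),\qquad\Xi_c=(\bar\partial_{lc}u_j)_{j,l}.
$$
One integration by parts gives the first identity below. Two give the second, which is H\"ormander's identity \cite{H}:
\begin{align*}
\int(\mathsf d_cu)\,\psi\,e^{-U}&=\int\sum_ju_j\,\partial_{jc}\psi\;e^{-U},\\
\int|\mathsf d_cu|^2e^{-U}&=\int\Bigl(\sum_{j,l}(\partial_{jc}\bar\partial_{lc}U)\,u_j\bar u_l+\tr(\Xi_c\overline{\Xi_c})\Bigr)e^{-U}.
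\end{align*}
We take $\psi=\psi_c=\sqrt w\,\varphi\,v_i^*x_c$. The identities are valid by smoothing and truncation, because $u$, $\psi_c$ and $\nabla U$ are locally Lipschitz and all integrands have Gaussian decay. Now use $|\mathsf d_cu|^2\ge2\re(\psi_c\,\mathsf d_cu)-|\psi_c|^2$ and sum over $c$. We estimate the resulting terms.

At almost every $x$ we have $d\gamma=\cS\,da$ for a real matrix $\cS$ of norm at most $2$. Since $\nabla\log\cE=m-\gamma$, the terms with second derivatives of $U$ sum to at most
$$
k\,u^*(N-\Theta)u+2\sum_{c,l}|x_c^*P_lu|^2=k\,u^*(N-\Theta)u+2u^*P(a)u .
$$
By \eqref{aP} this is at most $w\bigl((k+20/\eta)|f|_N^2-kf^*\Theta f\bigr)$.

For $G=f$ or $G=\varphi$, the $\bar\partial$-gradient of $\sqrt wG$ in the variable $x$ is
$$
\sqrt w\Bigl(\sum_{j,l}\cS_{jl}\frac{\partial G}{\partial\gamma_j}\otimes P_lx+\frac12\,G\otimes Dx\Bigr).
$$
Measure the second tensor factor by the Hilbert--Schmidt norm, after multiplying it by $N^{-1/2}$. The Gram matrix of the matrices $N^{-1/2}P_lx$ has norm at most $\|N^{-1/2}P(a)N^{-1/2}\|\le10/\eta$, by the Cauchy--Schwarz inequality. Since $0\le D\le2\Theta/k\le8N/k$, we have $DN^{-1}D\le16\Theta/k^2$. So the squared norm of the gradient is at most $w\Gamma(G)$.

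The quantity $\tr(\Xi\overline\Xi)$ is unchanged under $\Xi\mapsto N^{1/2}\Xi\overline N^{-1/2}$. Therefore $\sum_c\tr(\Xi_c\overline{\Xi_c})\le w\Gamma(f)$. Finally, $\sum_c|\psi_c|^2=wa_i\varphi^2$, and $\sum_{c,j}u_j\partial_{jc}\psi_c$ differs from $wk\varphi\,v_i^*f$ by at most $wa_i^{1/2}|f|_N\Gamma(\varphi)^{1/2}$. Together these give \eqref{Hardy}.
\end{proof}

By the choice of $\eta$ and Lemma \ref{Lem-tail}, we have $20/\eta\le k/100$, and
\begin{equation}\label{Gamma}
\sum_j|\partial G/\partial\gamma_j|^2\le25q^2|G|^2\quad\text{implies}\quad\Gamma(G)\le\frac k{100}(1+\chi)|G|^2 .
\end{equation}
The same holds for sums over several $G$. In the two applications below $|G|^2\le\beta^{C}$, so the terms containing $\chi$ contribute $o(1)$.

\emph{The constraint $N\ge\Theta/4$.} It says that $\|Y\|\le4$. Take $\varphi=0$, and sum \eqref{Hardy} over the columns $f$ of $\Theta^{-1/2}Y^q$. Then $\sum f^*\Theta f=\tr Y^{2q}$ and $\sum|f|_N^2=\tr Y^{2q-1}$. Put $T_j=Y^{1/2}\Theta^{-1/2}P_j\Theta^{-1/2}Y^{1/2}$. By \eqref{order}, $\sum_jT_j^2=\sum_js_jT_j\le I$. We have
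$$
Y^{-1/2}\frac{\partial Y^q}{\partial\gamma_j}=-\sum_{l=1}^qY^{l-1}T_jY^{q-l+1/2}.
$$
In an eigenbasis of $Y$ one sees that each summand has squared Hilbert--Schmidt norm at most $2\tr(T_j^2Y^{2q-1})$. So \eqref{Gamma} applies, and \eqref{Hardy} gives
$$
\av{\tr Y^{2q}}\le2\av{\tr Y^{2q-1}}+1 .
$$
For $y\ge0$ we have $y^{2q}-2y^{2q-1}\ge-2^{2q}$, and the value at $y=4$ is $4^{2q}/2$. Hence $\|Y\|=4$ has probability at most $4d\cdot4^{-q}=o(1)$.

\emph{The constraint $s_i\le20\gamma_i/\beta$.} Put $t=\beta s_i/\gamma_i\le20$, and take
$$
f=t^q(\beta/\gamma_i)^{1/2}N^{-1}v_i,\qquad\varphi=\tfrac k2\,t^{q+1}(\beta\gamma_i)^{-1/2}.
$$
Then $|f|_N^2=t^{2q+1}$. With $V=k^2t^{2q+2}/(2\beta)$ we have $k\varphi\,v_i^*f=V$ and, by \eqref{aP}, $a_i\varphi^2\le V$. Since $P(s)\le N$,
$$
\sum_j\Bigl(\frac{\partial\log s_i}{\partial\gamma_j}\Bigr)^2\le\sum_j\frac{s_j|v_i^*N^{-1}v_j|^2}{s_i}\le1,\qquad
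\sum_j|N^{-1}P_jf|_N^2=f^*P(s)f\le|f|_N^2 .
$$
As $\gamma_i\ge1/2$, \eqref{Gamma} applies to $f$ and to $\varphi$. The last term of \eqref{Hardy} is at most $k|f|_N^2+a_i\Gamma(\varphi)/k$. Dropping the term $kf^*\Theta f\ge0$, we obtain $0.99\av{V}\le2.02\,k\av{t^{2q+1}}+o(1)$, and so
$$
\av{t^{2q+2}}\le5\av{t^{2q+1}}+1 .
$$
As before, $t=20$ has probability at most $4^{-2q}$. The sum over $i\le n\le\beta^3$ is $o(1)$.

Together with Lemma \ref{Lem-tail}, this shows that the second case of \eqref{goodbad} has probability $1-o(1)$. Therefore $Z\ge Z^*/2\ge e^{-n-\beta^2}$. \qed

\section{Positivity of $\alpha$-determinants}\label{SecPos}

We keep the notation $P_i=v_iv_i^*$ and $P(z)$, and assume that $n$ is large.

\subsection{A linear function as a mixture of Gaussians}

Put $j=\lceil\log n\rceil$.

\begin{lem}\label{Lem-mix}
For each $p\ge n^{-2}$ there are random variables $\theta\in\bR$ and $\sigma>0$ such that
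$$
(1+a/p)\,e^{-a/(2n)}=\E\,e^{\theta a-\sigma a^2/2}\quad(a\ge0),\qquad
\E\exp\Bigl(\bigl(1+\tfrac1j\bigr)\frac{\theta^2}{2\sigma}\Bigr)\le j^{3j/2}.
$$
\end{lem}

\begin{proof}
The Mellin transform of $(1+y)^je^{-y}$ is $\Gamma(s)Q(s)$, where
$$
Q(s)=\sum_{l=0}^j\binom jl s(s+1)\cdots(s+l-1).
$$
The polynomial $Q(-s)$ is the Charlier polynomial of degree $j$, orthogonal for the Poisson law of mean $1$ \cite[Section 2.81]{Sz}. So $Q(s)=\prod_l(1+s/x_l)$ with $0<x_1<\dots<x_j$. From $\sum_l1/x_l=Q'(0)\ge(j-1)!$ we get $x_1\le j/(j-1)!\le p'$, where $p'=p/(2n)$. Since
$$
\frac{1+s/p'}{1+s/x_1}=\frac{x_1}{p'}+\frac{1-x_1/p'}{1+s/x_1},
$$
the function $(1+s/p')/Q(s)$ equals $\E\lambda^{-s}$ for some random variable $\lambda\ge1$. Comparing Mellin transforms gives
$$
(1+y/p')e^{-y}=\E\bigl[(1+\lambda y)^je^{-\lambda y}\bigr]\qquad(y\ge0).
$$
Let $\chi_1,\dots,\chi_j$ be chi-squared variables with three degrees of freedom, independent of each other and of $\lambda$. For $y\ge0$ we have $\E e^{-y^2/(2\chi_l)}=(1+y)e^{-y}$. So the required identity holds with
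$$
\theta=(j-1)\frac\lambda{2n},\qquad\sigma=\Bigl(\frac\lambda{2n}\Bigr)^2\sum_l\frac1{\chi_l}.
$$
By the Cauchy--Schwarz inequality, $\theta^2/\sigma\le(1-1/j)^2\sum_l\chi_l$. As $(1+1/j)(1-1/j)^2\le1-1/j$, the exponential moment is at most $j^{3j/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{THM-pos}: 1st step}

\begin{prop}\label{Prop-offset}
Let $n\ge n_0$ and $\beta\ge n^{1/3}(\log n)^{3/2}-1$. For any family of at most $n$ vectors with $|v_i|\le1$, and any numbers $p_i\ge n^{-2}$,
$$
\prod_i(p_i+\partial_{z_i})\det(I-P(z))^{-\beta}\Big|_{z=0}>0 .
$$
\end{prop}

\begin{proof}
We may discard zero vectors and assume that $d\le n$. Let $\re X>0$ and $s=v_i^*X^{-1}v_i$, so that $\re s>0$. For $\re z\le0$,
$$
\det(X-zP_i)^{-\beta}=\frac{\det X^{-\beta}}{\Gamma(\beta)s^\beta}\int_0^\infty e^{za}a^{\beta-1}e^{-a/s}\,da .
$$
Suppose that $(1+a/p_i)e^{-a/(2n)}=\int e^{\ii ya}\,\mathsf m(dy)$ for $a\ge0$, where $\mathsf m$ is a finite complex measure. Then the last formula shows that
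$$
\int\det(X-\ii yP_i)^{-\beta}\,\mathsf m(dy)=(1+p_i^{-1}\partial_z)\det(X-zP_i)^{-\beta}\big|_{z=-1/(2n)} .
$$
Lemma \ref{Lem-mix} supplies such a measure, since $e^{\theta a-\sigma a^2/2}=e^{\theta^2/(2\sigma)}\E\,e^{\ii\sqrt\sigma g_1(a-\theta/\sigma)}$. We apply this in each variable in turn, with independent pairs $(\theta_i,\sigma_i)$. Put
$$
K=I-\frac1{2n}\sum_iP_i\ge\frac I2,\qquad c_i=\theta_i/\sigma_i,\qquad T=\sum_i\sigma_ic_i^2 .
$$
The quantity in the proposition is then a positive multiple of $\E[e^{T/2}Z_{\theta,\sigma}]$, where
$$
Z_{\theta,\sigma}=\det K^\beta\;\E_g\Bigl[e^{-\ii\sum\sqrt{\sigma_i}c_ig_i}\det\Bigl(K-\ii\sum_i\sqrt{\sigma_i}\,g_iP_i\Bigr)^{-\beta}\Bigr].
$$

Fix $(\theta,\sigma)$. Let $\cF\le0$ be the maximum over $\Sigma>0$ of
$$
\beta\bigl(\log\det(K\Sigma)-\tr K\Sigma+d\bigr)-\frac12\sum_i\sigma_i(y_i-c_i)^2,\qquad y_i=\beta\tr P_i\Sigma .
$$
At the maximizer, $\Sigma^{-1}=K+\sum_i\sigma_i(y_i-c_i)P_i$. The contour shift $g_i\mapsto g_i+\ii\sqrt{\sigma_i}(y_i-c_i)$ gives
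$$
Z_{\theta,\sigma}=e^{\cF}Z',
$$
where $Z'$ is the integral of Theorem \ref{THM-Gauss} for the matrices $P_i'=\sqrt{\sigma_i}\,\Sigma^{1/2}P_i\Sigma^{1/2}$. We always have $|Z'|\le1$. Moreover
$$
\sum_i(1+\beta\tr P_i')^2\le2n+2\sum_i\sigma_iy_i^2\le2n+4T-8\cF .
$$
Put $S_0=S/14\ge n$, and call $(\theta,\sigma)$ good if $T\le S_0$ and $\cF\ge-S_0$. For good parameters, Theorem \ref{THM-Gauss} gives $Z'\ge e^{-n-\beta^2}$. By Lemma \ref{Lem-mix},
$$
\E[e^{T/2+\cF};\ \text{not good}]\le2j^{3jn/2}e^{-S_0/(2j)}\le\tfrac13e^{-n-\beta^2-\beta}.
$$
The last inequality holds because $S_0/j\ge c\max\bigl(n(\log n)^{3/2},\ \beta^3/(\log\beta)^3\bigr)$, while $jn\log j=O(n\log n\log\log n)$.

On the other hand, bound $\cF$ from below by taking $\Sigma=K^{-1}$, for which $0\le y_i\le2\beta$. This gives
$$
\E\,e^{T/2+\cF}\ge\prod_i(1+y_i/p_i)e^{-y_i/(2n)}\ge e^{-\beta}.
$$
Therefore $\E[e^{T/2}Z_{\theta,\sigma}]\ge\frac13e^{-n-\beta^2-\beta}>0$.
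\end{proof}

\subsection{Proof of Theorem \ref{THM-pos}: final step}

The case $\alpha=0$ is trivial. Let $\beta=1/\alpha\ge n^{1/3}(\log n)^{3/2}$. If $A$ has a zero diagonal entry, then $\dete{\alpha}(A)=0$. So after scaling we may assume that $A$ is the Gram matrix of unit vectors $v_1,\dots,v_n$. Put $p=n^{-2}$, and for $I\subset\{1,\dots,n\}$ put
$$
Z_I=\prod_{i\in I}(p+\partial_{z_i})\det(I_d-P(z))^{-\beta}\Big|_{z=0}.
$$
These numbers are positive by Proposition \ref{Prop-offset}. We claim that
\begin{equation}\label{ratio}
Z_I\ge\frac\beta n\,Z_{I\setminus\{i\}}\qquad(i\in I).
\end{equation}

Choose coordinates in which $v_i$ is the first basis vector. Let $v_l'$ be $v_l$ with its first coordinate deleted, and let $P'(z)=\sum_lz_lv_l'v_l'^*$. Let $y=(\sqrt t,y')$, where $t$ has the gamma distribution of shape $\beta$ and $y'$ is an independent standard complex Gaussian vector in $\bC^{d-1}$. Integrating first over $y'$ and then over $t$, and using the Schur complement, we find for small $z$ that
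$$
\det(I_d-P(z))^{-\beta}=\E\bigl[e^{y^*P(z)y}\bigr]\,\det(I_{d-1}-P'(z))^{-(\beta-1)} .
$$
Hence $Z_{I\setminus\{i\}}=\E\varrho(t)$ and $Z_I=\E[(p+t)\varrho(t)]$, where
$$
\varrho(t)=\E_{y'}\prod_{l\in I\setminus\{i\}}\bigl(p+|v_l^*y|^2+\partial_{z_l}\bigr)\det(I_{d-1}-P'(z))^{-(\beta-1)}\Big|_{z=0}.
$$
By Proposition \ref{Prop-offset} with exponent $\beta-1$, we have $\varrho>0$ on $[0,\infty)$. The symmetry $y'\mapsto-y'$ shows that $\varrho$ is a polynomial in $t$, of degree less than $n$. So Gauss quadrature at the zeros of the Laguerre polynomial $L_n^{(\beta-1)}$, which has positive weights, is exact for $\varrho$ and for $t\varrho$ \cite[Section 3.4]{Sz}. These zeros are positive and their reciprocals sum to $n/\beta$, so each is at least $\beta/n$. This proves \eqref{ratio}.

By \eqref{gen} and \eqref{ratio},
$$
\beta^n\dete{\alpha}(A)=\sum_I(-p)^{n-\#I}Z_I\ge Z_{\{1,\dots,n\}}\Bigl(2-\bigl(1+\tfrac{pn}\beta\bigr)^n\Bigr)>0,
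$$
because $pn^2/\beta=1/\beta<\log2$. \qed

\medskip

The logarithmic loss has two sources. One is the union bound at the end of Section \ref{SecGauss}, which forces $q\asymp\log\beta$. The other is the number $j$ of factors in Lemma \ref{Lem-mix}. We have not been able to avoid either, and the following question remains open.

\begin{problem}
Is $\alpha_n\ge cn^{-1/3}$ for some $c>0$ and all $n$? \qed
\end{problem}

\end{document}
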